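\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Light edges and perfect matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the bound of K\"uhn, Osthus and Townsend on the minimum $d$-degree threshold for perfect matchings in $k$-uniform hypergraphs. Apart from a small absorbing part, the matching is built greedily, one edge at a time. The proof is self-contained, and uses no regularity lemma, nibble, linear programming duality or concentration inequality. The same method gives their theorem on smaller matchings.
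\end{abstract}

\maketitle

\section{Introduction}

\subsection{Perfect matchings in hypergraphs of large minimum degree}

Let $G=(V,E)$ be a \emph{$k$-uniform hypergraph}, so that $E$ is a family of $k$-element subsets of the finite set $V$. A \emph{matching of size $s$} consists of $s$ pairwise disjoint edges, and it is \emph{perfect} if these cover $V$. For $1\le d\le k-1$, the \emph{minimum $d$-degree} $\delta_d(G)$ is the largest $m$ such that every set of $d$ vertices lies in at least $m$ edges. Write $m_d^s(k,n)$ for the least $m\ge 0$ such that $\delta_d(G)\ge m$ and $|V|=n$ together guarantee a matching of size $s$. Asymptotic notation refers to $n\to\infty$ with $k$ and $d$ fixed.

H\`an, Person and Schacht~\cite{HPS} and K\"uhn and Osthus~\cite{KO} conjectured that, when $k$ divides $n$,
\begin{equation}\label{eq:conj}
m_d^{n/k}(k,n)=\left(\max\left\{\frac12,\,1-\left(1-\frac1k\right)^{k-d}\right\}+o(1)\right)\binom{n-d}{k-d}.
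\end{equation}
The constant $1/2$ comes from a parity obstruction. The other constant comes from the case $s=n/k$ of the hypergraph $H(s)$, whose edges are all the $k$-sets meeting a fixed set of $s-1$ vertices.

For $d<k/2$, an upper bound with constant $(k-d)/k$ was proved in~\cite{HPS}, extending work of Daykin and H\"aggkvist~\cite{DH}. Markstr\"om and Ruci\'nski~\cite{MR} lowered this constant by $1/k^{k-d}$. Our purpose is to give a simple proof of the next improvement, which is the main result of K\"uhn, Osthus and Townsend~\cite{KOT}.

\begin{theorem}[\cite{KOT}]\label{thm:main}
Let $k$ and $d$ be integers with $1\le d<k/2$. For $n$ divisible by $k$,
$$m_d^{n/k}(k,n)\le\left(\frac{k-d}{k}-\frac{k-d-1}{k^{k-d}}+o(1)\right)\binom{n-d}{k-d}.$$
\end{theorem}

Stronger bounds are now known. After progress in~\cite{Han,FK,FJ}, the conjecture~\eqref{eq:conj} was settled in 2026. By work of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS} and Ferber and Jain~\cite{FJ}, it follows from the sharp form of Feige's inequality. This was proved by Fu, Han, Wang, Yan, Zhang and Zhou~\cite{Fu} (see also Nie and Wei~\cite{NW}). Han, Lu, Wang and Yuan~\cite{HLWY} then found the exact threshold for large $n$.

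The simplest earlier route to Theorem~\ref{thm:main} that we know of passes through~\eqref{eq:conj}. Building on~\cite{Ling,YHan}, Milojevi\'c and Sudakov~\cite{MS} give a short proof of Feige's inequality, by reducing to two-valued variables and then fixing these in a suitable order. Linear programming duality then yields a perfect fractional matching. To reach a perfect matching one applies the reduction in~\cite{AFHRRS}. This uses two rounds of random sparsification, the Frankl--R\"odl nibble theorem~\cite{FR} and the absorbing lemma of~\cite{HPS}. The original proof in~\cite{KOT} uses an induction on the uniformity, the Erd\H{o}s--Gallai theorem, Baranyai's theorem, duality, the weak hypergraph regularity lemma and the same absorbing lemma. Of all these ingredients we keep only absorption, in a weak form which we prove directly.

\subsection{Smaller matchings}

Our method also gives the second result of~\cite{KOT} on integer matchings. It is proved there with $2(k-d)$ in place of $2(k-d)-1$, using Frankl's theorem~\cite{Frankl} on the Erd\H{o}s matching conjecture. We do not need Frankl's theorem.

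\begin{theorem}\label{thm:small}
Let $1\le d\le k-2$ and fix $0<a_0<\min\{1/(2(k-d)-1),\,1/k\}$. Then, uniformly over all integers $0\le s\le a_0n$,
$$m_d^{s}(k,n)=\left(1-\left(1-\frac sn\right)^{k-d}+o(1)\right)\binom{n-d}{k-d}.$$
\end{theorem}

\subsection{Light edges}

Suppose that the vertices carry real weights with sum zero, and call an edge \emph{light} if its total weight is at most zero. The proof rests on two observations.

The first is that the degree condition of Theorem~\ref{thm:main} forces a light edge, whatever the weights. To see this, we sort the vertices by weight, cut them into $k$ equal blocks and make a small saving in the proof of Markov's inequality.

The second is that light edges suffice to build an almost perfect matching. We weight each vertex by the harm that its removal would do to the degree condition, remove the vertices of a light edge, and repeat with new weights. If $m$ vertices remain, then such a step does no harm to first order in $1/m$. Since $\sum m^{-2}$ converges, the degree condition survives until very few vertices are left. Harm is measured by an exponential potential, a standard device from Spencer's balancing games~\cite{Spencer} and Raghavan's pessimistic estimators~\cite{Raghavan}. We have not seen it used in this way for minimum degree thresholds.

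Section~\ref{sec:notation} fixes notation. We find light edges in Section~\ref{sec:light} and complete the proof of Theorem~\ref{thm:main} in Section~\ref{sec:perfect}. Section~\ref{sec:small} is needed only for Theorem~\ref{thm:small}, and Section~\ref{sec:remarks} returns to~\eqref{eq:conj}.

\section{Notation and preliminaries}\label{sec:notation}

Throughout, $G=(V,E)$ is a $k$-uniform hypergraph on $n$ vertices, where $n$ is large, and $1\le d\le k-1$. We put
$$r:=k-d,\qquad c:=\frac rk-\frac{r-1}{k^r},\qquad t:=\lceil(\log n)^2\rceil.$$
For a real function $w$ and a subset $Q$ of its domain, $w(Q)$ means $\sum_{v\in Q}w(v)$.

A sequence $(v_1,\dots,v_r)$ of vertices \emph{completes} a $d$-set $S$ if $S\cup\{v_1,\dots,v_r\}\in E$. In this case the $v_i$ are distinct and lie outside $S$. Given a nonempty set $U\subseteq V$, choose $v_1,\dots,v_r\in U$ independently and uniformly at random. For each $S\in\binom Vd$, whether or not it is contained in $U$, let $\rho_S(U)$ be the probability that $(v_1,\dots,v_r)$ completes $S$. For $v\in U$, let $\rho_S(U,v)$ be the same probability conditioned on $v_1=v$. Finally, let $\rho(U):=\min_S\rho_S(U)$. These definitions give
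\begin{equation}\label{eq:rho}
\rho(V)=\frac{r!\,\delta_d(G)}{n^r}=\frac{\delta_d(G)}{\binom{n-d}{r}}-o(1)
\qquad\text{and}\qquad
\rho(V\setminus A)\ge\rho(V)-\frac{r|A|}{n}
\end{equation}
for every proper subset $A$ of $V$.

\section{Minimum degree conditions for light edges}\label{sec:light}

Our first lemma is a probabilistic form of the edge-density theorem of~\cite{KOT}. The idea of treating separately the sequences inside one set of proportion $1/k$ comes from that paper. There the set is chosen by degree. Choosing it by weight removes the need for induction.

\begin{lemma}\label{lem:tail}
Let $U$ be a nonempty set whose size is divisible by $k$, and let $x\colon U\to[0,\infty)$ have mean $\mu$. If $v_1,\dots,v_r\in U$ are independent and uniform, then
$$\pr\big(x(v_1)+\dots+x(v_r)>k\mu\big)\le c.$$
\end{lemma}

\begin{proof}
We may assume that $\mu>0$. List $U$ in nonincreasing order of $x$ and cut the list into blocks $U_1,\dots,U_k$ of equal size. Let $\mu_i$ be the mean of $x$ on $U_i$, so that $\mu_1+\dots+\mu_k=k\mu$. Let $F$ be the event that $\sum_i x(v_i)>k\mu$ and not all of the $v_i$ lie in $U_1$.

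If $v_1\in U_1$, then $F$ fails whenever $v_2,\dots,v_r\in U_1$. If $v_1\notin U_1$, then $F$ fails whenever $v_2,\dots,v_r\in U_k$, because then $x(v_i)\le\mu_i$ for all $i\le r$ (recall that $r<k$). So $\pr(F\mid v_1=v)\le 1-k^{1-r}$ for every $v\in U$. By symmetry,
$$k\mu\,\pr(F)\le\ex\Big[\ind_F\sum_{i=1}^r x(v_i)\Big]=r\,\ex\big[\ind_F\,x(v_1)\big]\le r\mu\,(1-k^{1-r}).$$
The probability in the lemma is therefore at most $\pr(F)+k^{-r}\le \frac rk(1-k^{1-r})+k^{-r}=c$.
\end{proof}

To apply this to $d$-degrees we shift the weights, as in~\cite[Proposition~1.1]{AFHRRS}.

\begin{lemma}\label{lem:light}
Let $U\subseteq V$ be a nonempty set whose size is divisible by $k$, and suppose that $\rho(U)>c$. Then for every $w\colon U\to\mathbb R$ with $w(U)=0$ there is an edge $e\subseteq U$ with $w(e)\le0$.
\end{lemma}

\begin{proof}
Let $S$ consist of $d$ vertices of smallest weight, and let $-\mu$ be their average weight. Put $x:=0$ on $S$ and $x:=w+\mu$ on $U\setminus S$. Then $x\ge0$, and $x(Q)=w(Q)+\mu|Q|$ whenever $S\subseteq Q\subseteq U$. In particular, $x$ has mean $\mu$. As $\rho_S(U)>c$, Lemma~\ref{lem:tail} gives an edge $e$ with $S\subseteq e\subseteq U$ and $x(e)\le k\mu$. Thus $w(e)\le0$.
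\end{proof}

\section{Constructing perfect matchings from light edges}\label{sec:perfect}

We now choose the weights. For a nonempty set $U\subseteq V$ and $v\in U$, let
$$w_U(v):=\sum_{S\in\binom Vd}\exp(-t\rho_S(U))\,\big(\rho_S(U,v)-\rho_S(U)\big).$$
The average of $\rho_S(U,v)$ over $v\in U$ is $\rho_S(U)$, so $w_U(U)=0$. We say that $Q\subseteq U$ is \emph{light in $U$} if $w_U(Q)\le0$. The next lemma shows that removing light sets almost preserves the degree condition. For Theorem~\ref{thm:main} we take $q=k$.

\begin{lemma}\label{lem:greedy}
Fix a positive integer $q$. Let $V\supseteq W_0\supseteq\dots\supseteq W_j$, where $|W_j|\ge t^2$, and suppose that for each $i<j$ the set $W_i\setminus W_{i+1}$ has size $q$ and is light in $W_i$. Then
$$\rho(W_j)\ge\rho(W_0)-O(1/\log n),$$
where the implicit constant depends only on $k$ and $q$.
\end{lemma}

\begin{proof}
We track the potential $\Phi(U):=\sum_{S\in\binom Vd}\exp(-t\rho_S(U))$. Consider one step, and write $U:=W_i$, $Q:=W_i\setminus W_{i+1}$ and $m:=|U|$. Of the $m^r\rho_S(U)$ sequences in $U^r$ which complete $S$, exactly $m^{r-1}\rho_S(U,v)$ have $v$ in any given position, and $O(m^{r-2})$ have more than one entry in $Q$. Hence
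$$\Big(1-\frac qm\Big)^r\rho_S(U\setminus Q)=\rho_S(U)-\frac rm\sum_{v\in Q}\rho_S(U,v)+O(m^{-2}).$$
Multiplying by $(1-q/m)^{-r}=1+rq/m+O(m^{-2})$ and rearranging, we get
$$\rho_S(U)-\rho_S(U\setminus Q)=\frac rm\sum_{v\in Q}\big(\rho_S(U,v)-\rho_S(U)\big)+O(m^{-2}).$$
This difference is $O(1/m)$, and $t\le m$. Since $\exp(y)=1+y+O(y^2)$ for bounded $y$, there is a constant $C=C(k,q)>0$ such that
$$\Phi(U\setminus Q)\le\Phi(U)+\frac{tr}{m}\,w_U(Q)+\frac{Ct^2}{m^2}\,\Phi(U)\le\exp\Big(\frac{Ct^2}{m^2}\Big)\Phi(U).$$
The last inequality holds because $Q$ is light. The values of $m$ in the different steps are distinct integers greater than $t^2$, and $\sum_{m>t^2}m^{-2}\le t^{-2}$. So
$$\exp(-t\rho(W_j))\le\Phi(W_j)\le\exp(C)\,\Phi(W_0)\le n^d\exp(C-t\rho(W_0)).$$
Taking logarithms gives $\rho(W_j)\ge\rho(W_0)-(C+d\log n)/t$, as required.
\end{proof}

We cover the last few vertices by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The following is a weak version of the absorbing lemma in~\cite{HPS}, and the absorbers are of a standard type (see also~\cite{LM}). As there are at most $t^2$ vertices to absorb, a union bound is enough.

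\begin{lemma}\label{lem:absorb}
Fix $\eps>0$. If $n$ is sufficiently large and $\rho(V)\ge1/2+\eps$, then there is a set $A\subseteq V$ with $|A|\le k^2t^3$ and the following property. For every $W\subseteq V\setminus A$ whose size is divisible by $k$ and at most $t^2$, some matching covers exactly $A\cup W$.
\end{lemma}

\begin{proof}
Let $N(v)$ be the set of sequences $f\in V^{k-1}$ which form an edge together with $v$, and denote this edge by $vf$. Choosing $d-1$ entries of $f$ first, we see that
$$|N(v)|\ge(n-d)^{d-1}\rho(V)n^r\ge(1+\eps)n^{k-1}/2.$$
So $|N(u)\cap N(v)|\ge\eps n^{k-1}$ for all $u,v\in V$.

Fix an ordering of $V$. A sequence $(u_1,f_1,\dots,u_k,f_k)\in(V\times V^{k-1})^k$ \emph{absorbs} a $k$-set $T=\{z_1<\dots<z_k\}$ if $\{u_1,\dots,u_k\}\in E$ and $f_i\in N(u_i)\cap N(z_i)$ for all $i$. By the bounds above, a uniformly random sequence absorbs a given $T$ with probability at least $\eps^k/2$.

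Choose $t^2$ batches of $t$ sequences each, independently and uniformly. The probability that some vertex occurs twice among all the $k^2t^3$ entries is $O(t^6/n)=o(1)$. The probability that some batch contains no absorber for some $k$-set is at most $t^2n^k(1-\eps^k/2)^t=o(1)$. Fix an outcome in which neither happens. Discard the sequences which absorb no $k$-set, and let $A$ be the set of vertices in the others. The edges $u_if_i$ of these sequences form a matching which covers exactly $A$.

Given $W$, split it into $k$-sets and assign a different batch to each. For each of these $k$-sets $T$, take a sequence in its batch which absorbs $T$. Replace the edges $u_1f_1,\dots,u_kf_k$ by $z_1f_1,\dots,z_kf_k$ and $\{u_1,\dots,u_k\}$. The resulting matching covers exactly $A\cup W$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Since $1\le d<k/2$, we have $r\ge(k+1)/2\ge2$ and $r-1\le k^{r-2}$. So $c\ge\frac12+\frac1{2k}-\frac1{k^2}>\frac12$.

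Fix $\eps>0$, let $n$ be a large multiple of $k$, and suppose that $\delta_d(G)\ge(c+2\eps)\binom{n-d}{r}$. Then $\rho(V)\ge c+\eps$ by~\eqref{eq:rho}. Let $A$ be given by Lemma~\ref{lem:absorb}, and put $W_0:=V\setminus A$. The case $W=\emptyset$ of that lemma shows that $k$ divides $|W_0|$.

Suppose that $W_j$ has been obtained from $W_0$ by successively removing the vertices of $j$ edges, each light in the set from which it was removed. If $|W_j|\ge t^2$, then Lemma~\ref{lem:greedy} and~\eqref{eq:rho} give
$$\rho(W_j)\ge c+\eps-r|A|/n-O(1/\log n)>c.$$
By Lemma~\ref{lem:light}, some edge $e\subseteq W_j$ is light in $W_j$, and we continue with $W_{j+1}:=W_j\setminus e$.

Eventually $|W_j|<t^2$. The removed edges form a matching which covers exactly $W_0\setminus W_j$, and by the choice of $A$ another matching covers exactly $A\cup W_j$. Their union is a perfect matching of $G$.
\end{proof}

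\section{Minimum degree conditions for smaller matchings}\label{sec:small}

For Theorem~\ref{thm:small} we need a different tail bound. \L uczak, Mieczkowska and \v{S}ileikis~\cite{LMS} deduced it from Frankl's theorem. The direct proof below borrows Frankl's idea~\cite{Frankl} of comparing the sets which miss the top vertices with those which contain exactly one of them.

\begin{lemma}\label{lem:tail2}
Let $r\ge2$ and $0<a\le1/(2r-1)$. Let $U$ be a nonempty set such that $a|U|$ is an integer, and let $x\colon U\to[0,\infty)$ have mean $\mu$. If $v_1,\dots,v_r\in U$ are independent and uniform, then
$$\pr\big(x(v_1)+\dots+x(v_r)\le\mu/a\big)\ge(1-a)^r.$$
\end{lemma}

\begin{proof}
The case $\mu=0$ is trivial, so we may rescale to make $\mu=a$. Let $B$ consist of $a|U|$ elements with the largest values of $x$. Let $Z$ be the value of $x$ at a uniform element of $B$, and let $Y_1,\dots,Y_r$ be its values at uniform elements of $U\setminus B$, all chosen independently. Put $b:=1-\ex Z$ and $Y:=Y_2+\dots+Y_r$. Then $\ex Y_1=ab/(1-a)$, so $b\ge0$ and $\ex Y\le b/2$. Markov's inequality gives
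$$\pr(Y>b)\le1/2\qquad\text{and}\qquad\pr(Z+Y\le1)\ge1-\ex[Z+Y]\ge b/2.$$
(If $b=0$, then $Y=0$ and the first bound is trivial.) Let $F$ be the event that $Y_1+Y>1$. As $Y_1\le\ex Z=1-b$, this event implies that $Y>b$. By symmetry and independence,
$$\pr(F)\le\ex[\ind_F(Y_1+Y)]=r\,\ex[\ind_FY_1]\le r\,\pr(Y>b)\,\ex Y_1\le\frac{rab}{2(1-a)}.$$
Counting only the outcomes in which at most one $v_i$ lies in $B$, we find that the probability in the lemma is at least
\[(1-a)^r\Big(1-\frac{rab}{2(1-a)}\Big)+ra(1-a)^{r-1}\,\frac b2=(1-a)^r.\qedhere\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:small}}]
We may assume that $s\ge1$. The lower bound holds because $H(s)$ has minimum $d$-degree $\binom{n-d}{r}-\binom{n-d-s+1}{r}$ and no matching of size $s$.

For the upper bound, fix $\eps>0$. Then fix an integer $q\ge2r/\eps$ such that $a_0+2/q\le\min\{1/(2r-1),1/k\}$. Put $p:=\lfloor qs/n\rfloor+2$ and $a:=p/q$, so that $s/n+1/q\le a\le s/n+2/q$ and $pk\le q$. Suppose that $\delta_d(G)\ge(1-(1-s/n)^r+3\eps)\binom{n-d}{r}$. Remove fewer than $q$ vertices from $V$ to obtain a set $W_0$ whose size is divisible by $q$. By~\eqref{eq:rho},
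$$\rho(W_0)\ge1-(1-a)^r+2\eps-o(1).$$

We repeatedly remove a light $q$-set containing $p$ disjoint edges. Let us check that this is possible as long as the remaining set $U$ has at least $t^2$ vertices. By Lemma~\ref{lem:greedy} we have $\rho(U)\ge1-(1-a)^r+\eps$. Let $R$ consist of $q-pr\ge pd$ vertices of smallest weight under $w_U$, and let $-\mu$ be their average weight. Put $x:=0$ on $R$ and $x:=w_U+\mu$ on $U\setminus R$. As before, $x$ is nonnegative and has mean $\mu$.

Choose disjoint $d$-sets $S_1,\dots,S_p\subseteq R$. By Lemma~\ref{lem:tail2}, each $S_i$ is completed by at least $\eps|U|^r$ sequences in $U^r$ on which $x$ sums to at most $\mu/a$. Any set of at most $q$ vertices meets at most $rq|U|^{r-1}<\eps|U|^r$ sequences. So we can choose one such sequence for each $S_i$ in turn, avoiding $R$ and the earlier choices. Together with $R$ they form a $q$-set $Q$ which contains $p$ disjoint edges. It is light, since $w_U(Q)=x(Q)-q\mu\le p\mu/a-q\mu=0$.

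When the process stops, we have found at least $a(n-q-t^2)\ge s+n/q-q-t^2\ge s$ disjoint edges.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:main} uses only two facts about $c$: that $c\ge1/2$, and that Lemma~\ref{lem:tail} holds. The sharp form of Feige's inequality~\cite{Fu,MS} states that if $X_1,\dots,X_r$ are independent nonnegative random variables with means at most $1$, and $k\ge r+1$, then $\pr(X_1+\dots+X_r<k)\ge(1-1/k)^r$. Using it in place of Lemma~\ref{lem:tail}, we may take $c=\max\{1/2,\,1-(1-1/k)^r\}$ for any $1\le d\le k-1$. So Lemma~\ref{lem:light} and Section~\ref{sec:perfect} also deduce the upper bound in~\eqref{eq:conj} from Feige's inequality, without regularity or the nibble.

\end{document}
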